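\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{assumption}{Assumption}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\DeclareMathOperator*{\argmax}{argmax}
\DeclareMathOperator*{\argmin}{argmin}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Normal}{\mathrm{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}

\title{Globally Convergent and Efficient Sequential Estimation of Continuous-Time Dynamic Discrete Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We propose a sequential estimator for continuous-time dynamic discrete games that imposes the equilibrium conditions through a nonsmooth penalty whose weight vanishes as the sample grows. The nested pseudo likelihood estimator of Blevins and Kim (2024) is inefficient in general, and its algorithm is guaranteed to converge only locally and under a spectral radius condition. Our estimator is asymptotically normal and efficient at every identified equilibrium, whether stable, unstable, or singular. In large samples its algorithm converges from every starting value, provided the data identify the choice probabilities, and the limit is exactly the maximum likelihood estimator whenever the equilibrium conditions have full rank. We also construct confidence intervals that are valid uniformly through bifurcations. The choice probabilities are always identified from continuously observed data, and from snapshot data when the total event rate times the sampling interval is at most $\pi$. Above this threshold, estimation is NP-hard in the worst case, even for identified models.
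\end{abstract}

\section{Introduction}

This paper studies how to compute an efficient estimate of a continuous-time dynamic discrete game when nothing is known about the stability or regularity of the equilibrium in the data. We work in the framework of Arcidiacono, Bayer, Blevins, and Ellickson (2016). Blevins and Kim (2024), henceforth BK, carried the nested pseudo likelihood (NPL) method of Aguirregabiria and Mira (2002, 2007) over to that framework. Their CTNPL estimator is asymptotically normal when the pseudo likelihood is concave and the population fixed point is isolated and nondegenerate (their Proposition~4). Their algorithm converges when it starts near the truth and a certain spectral radius is below one (their Proposition~5). The latter condition, due in discrete time to Kasahara and Shimotsu (2012), is a real restriction. See Pesendorfer and Schmidt-Dengler (2010), Aguirregabiria and Marcoux (2021), and, in continuous time, Blevins and Jeong (2026).

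Other methods avoid the stability condition. Optimally weighted minimum distance is efficient given a consistent first stage and suitable rank conditions (Pesendorfer and Schmidt-Dengler, 2008; Bugni and Bunting, 2021). Closest to this paper are the efficient pseudo likelihood (EPL) algorithm of Dearing and Blevins (2025) and the sequential linearly constrained (SLC) algorithm of Fukasawa (2026a). Both converge locally to the maximum likelihood estimator (MLE), and both require a \emph{regular} equilibrium, one at which the Jacobian of the equilibrium conditions in the endogenous variables is nonsingular.\footnote{Fukasawa (2026a) also globalizes SLC with a line search. A line search enforces descent of a merit function, which does not by itself rule out convergence to a local solution.} Regularity fails at the points where equilibria split or merge.

Our aim is to dispense with stability, regularity, and good starting values together. We do so with what we call the nested exact penalty (NEP) estimator, and we obtain four results. First, under smoothness and identification alone, the estimator is asymptotically normal and efficient. It coincides with the MLE in large samples under a rank condition that follows both from regularity and from the conditions of BK. Second, a closed-form correction gives confidence intervals that are uniformly valid near singular equilibria and have the efficient length at each fixed equilibrium. Third, in large samples the algorithm converges from every starting value whenever the data identify the conditional choice probabilities (CCPs), and it converges locally in all identified cases. Fourth, the qualification about CCPs cannot be removed by any polynomial-time method unless $\mathrm{NP}=\mathrm{RP}$, and we locate the exact sampling interval at which this obstacle appears.

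Several ingredients are borrowed. Exact penalties are classical (Han and Mangasarian, 1979), and our update is a prox-linear step (Fletcher, 1982; Drusvyatskiy and Lewis, 2018). Gallant, Hong, Leung, and Li (2022) use nonsmooth penalties for constrained estimation, and Luo and Sang (2024) impose equilibrium conditions with a growing quadratic penalty. Fukasawa (2026b) observes that the Lagrange multipliers of a correctly specified model vanish asymptotically. We take the penalty weight to be large relative to those multipliers and small relative to the curvature of the likelihood. The first property yields efficiency and the second yields global convergence. The main technical step is a growth inequality that needs no rank condition on the constraints (Lemma~\ref{lem:growth}).

Section 2 sets out the game. Section 3 defines the estimator and states its large sample and convergence properties. Section 4 examines the sampling interval, and Section 5 concludes. Proofs are collected in Appendix~\ref{app:proofs}.

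\section{Model}

\subsection{Setting}

\textbf{States and moves.} There are players $i=1,\dots,N$ and states $k=1,\dots,K$. Each player receives move opportunities at rate $\lambda$ and then picks an action $j\in\{0,\dots,J-1\}$, which sends the state from $k$ to $l(i,j,k)$. Action $0$ is costless and leaves the state unchanged. The pairs $(i,j)$ with $j\ge1$ lead to distinct states other than $k$. Nature moves according to an intensity matrix $Q_0=(q_{kl})$.

\textbf{Payoffs.} Player $i$ discounts at rate $\rho>0$, earns a flow $u_{ik}(\theta)$, and receives $\psi_{ijk}(\theta)+\varepsilon_{ijk}$ on choosing $j$, where $\varepsilon_{ijk}$ is a private shock. The unknown parameter is $\theta\in\R^r$. Like BK, we treat $\rho$, $\lambda$, $Q_0$, and the shock distribution as known.

\textbf{Intensity matrices.} The vector $\sigma\in\R^{N(J-1)K}$ collects the CCPs $\sigma_{ijk}$ for $j\ge1$, and $\sigma_{i0k}=1-\sum_{j\ge1}\sigma_{ijk}$. The intensity matrix $Q(\sigma)$ adds to $Q_0$ a jump from $k$ to $l(i,j,k)$ at rate $\lambda\sigma_{ijk}$. The map $\sigma\mapsto Q(\sigma)$ is affine and one-to-one.

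\begin{example}
In an entry-exit game, the state consists of an exogenous market size and the statuses $y_1,\dots,y_N\in\{-1,1\}$ of the firms. Action $1$ switches a firm's own status. Nature changes only market size, at rates that do not depend on the statuses.
\end{example}

\subsection{Equilibrium Conditions in CCP Space}

When everyone follows $\sigma$, player $i$'s value function is
\[
V_i(\theta,\sigma)=[\rho I-Q(\sigma)]^{-1}[u_i(\theta)+\lambda E_i(\theta,\sigma)],
\]
where $E_{ik}$ is the expected instantaneous payoff from a move in state $k$. Let $\Psi_{ijk}(\theta,\sigma)$ be the probability that $j$ maximizes $\psi_{ijk}+\varepsilon_{ijk}+V_{i,l(i,j,k)}(\theta,\sigma)$. Markov perfect equilibria are the solutions of $\sigma=\Psi(\theta,\sigma)$. We write $x=(\theta,\sigma)$ and express this condition as $G(x)=0$, where
\[
G_{ijk}(x)=\ln\frac{\sigma_{ijk}}{\sigma_{i0k}}-\ln\frac{\Psi_{ijk}(x)}{\Psi_{i0k}(x)},\qquad j\ge1 .
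\]
With logit shocks the last term is $\psi_{ijk}+V_{i,l(i,j,k)}-V_{ik}$, so $G$ is affine in $\theta$ whenever payoffs are. Our results do not require this special case. We write $\nabla G=[G_\theta\ \,G_\sigma]$ for the Jacobian and call an equilibrium \emph{singular} if $G_\sigma$ is singular there.

\addtocounter{example}{-1}
\begin{example}[continued]
Appendix~\ref{app:example} constructs a duopoly with $\rho=0.05$ and $\lambda=1$ that has an identified equilibrium at which even $\nabla G$ lacks full row rank. The rank conditions for CTNPL, EPL, and SLC all fail there.
\end{example}

\section{The NEP Estimator}

\subsection{NEP Algorithm}

We observe $M$ markets over a fixed horizon. Under both sampling schemes, the average log likelihood conditional on initial states is, up to a constant,
\begin{equation}\label{eq:lik}
L_M(\sigma)=\sum_\nu\big[\bar n_\nu\ln p_\nu(\sigma)-\bar\tau_\nu\,p_\nu(\sigma)\big],
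\end{equation}
where $\bar n_\nu$ is the average number of events of type $\nu$ per market and $\bar\tau_\nu$ is the average exposure.

\textbf{Continuously observed data.} An event $\nu=(i,j,k)$ is a choice of $j\ge1$ by player $i$ in state $k$. Here $p_\nu(\sigma)=\lambda\sigma_{ijk}$, and exposure is the time spent in $k$.

\textbf{Snapshot data.} The state is recorded at intervals of length $\Delta$, and an event $\nu=(k,l)$ is a recorded transition. Here $p_\nu(\sigma)$ is the $(k,l)$ entry of $P(\sigma)=\exp(\Delta Q(\sigma))$, and exposure is the number of recorded transitions that start in $k$. The terms $\bar\tau_\nu p_\nu$ then sum to a constant.

\begin{assumption}[Sampling and smoothness]\label{a:basic}
(a) $\Theta$ is compact, $\Xi=\{\sigma:\sigma_{ijk}\ge\epsilon\text{ for all }i,k\text{ and }j\ge0\}$ for some $\epsilon>0$, and $\Psi$ is positive and twice continuously differentiable on a neighborhood of $X=\Theta\times\Xi$.
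(b) Markets are i.i.d., have a fixed initial distribution, and follow one equilibrium $x^*=(\theta^*,\sigma^*)$ in the interior of $X$.
(c) $Q(\sigma)$ is irreducible on $\Xi$, and $\E\bar\tau_\nu>0$ for all $\nu$.
\end{assumption}

In both schemes $\E[\bar n_\nu-\bar\tau_\nu p_\nu(\sigma^*)]=0$. The information matrix for $\sigma$ is
\[
\cI=\sum_\nu \E[\bar\tau_\nu]\,\frac{\nabla p_\nu(\sigma^*)\nabla p_\nu(\sigma^*)'}{p_\nu(\sigma^*)} .
\]
It is the variance of $\sqrt M\,\nabla L_M(\sigma^*)$ and the almost sure limit of $-\nabla^2L_M(\sigma^*)$. Viewing $L_M$ as a function of $x$, we put $\cJ=\diag(0_{r\times r},\cI)$ and $S_M=\sqrt M\,\nabla_xL_M(x^*)$, so that $S_M\xrightarrow{d}\Normal(0,\cJ)$. Let $\hat\cJ(x)$ be the version of $\cJ$ with $\bar\tau_\nu$ and $\sigma$ in place of $\E\bar\tau_\nu$ and $\sigma^*$. Finally, let $\cT=\ker\nabla G(x^*)$.

\begin{assumption}[Identification]\label{a:id}
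(a) $x^*$ is the only $x\in X$ with $G(x)=0$ and $p(\sigma)=p(\sigma^*)$.
(b) $h'\cJ h>0$ for every nonzero $h\in\cT$.
\end{assumption}

Part (a) says that no other equilibrium generates the same data, and part (b) is the same statement to first order. By an \emph{identified} equilibrium we mean one that satisfies both.

\textbf{Estimator.} Choose weights $\mu_M>0$ with
\begin{equation}\label{eq:mu}
\mu_M\to0,\qquad \mu_M\sqrt{M/\ln\ln M}\to\infty ,
\end{equation}
for instance $\mu_M=\ln M/\sqrt M$. We maintain \eqref{eq:mu} throughout. With $\|\cdot\|$ the Euclidean norm, the NEP estimator is
\begin{equation}\label{eq:nep}
\hat x=(\hat\theta,\hat\sigma)\in\argmax_{x\in X}\ \big\{L_M(\sigma)-\mu_M\|G(x)\|\big\}.
\end{equation}

\textbf{Algorithm.} Fix $\gamma\ge0$ and any $\hat\sigma^0\in\Xi$. For $\ell\ge1$, write $\bar\sigma=\hat\sigma^{\ell-1}$ and carry out two steps.
\begin{enumerate}
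\item Fit the parameters by least squares:
\[
\hat\theta^\ell=\vartheta(\bar\sigma)\in\argmin_{\theta\in\Theta}\|G(\theta,\bar\sigma)\| .
\]
\item With $G$ and its derivatives evaluated at $(\hat\theta^\ell,\bar\sigma)$, let
\[
\varphi(\sigma;\bar\sigma)=\min_{t\in\R^r}\|G+G_\theta t+G_\sigma(\sigma-\bar\sigma)\| ,
\]
and update the CCPs:
\[
\hat\sigma^\ell\in\argmax_{\sigma\in\Xi}\ \big\{L_M(\sigma)-\mu_M\varphi(\sigma;\bar\sigma)-\gamma\mu_M\|\sigma-\bar\sigma\|^2\big\}.
\]
\end{enumerate}
Ties may be broken arbitrarily. The algorithm never solves the game and never inverts $G_\sigma$. Replacing the penalties in Step 2 by the constraint $\varphi=0$ would give an SLC step. Appendix~\ref{app:impl} explains when both steps are convex programs.

\subsection{Large Sample Properties}

Let the columns of $U$ form a basis of $\cT$, and define
\begin{equation}\label{eq:W}
W=U(U'\cJ U)^{-1}U' .
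\end{equation}
This matrix does not depend on the basis. It has the form of the constrained Cram\'er--Rao bound of Stoica and Ng (1998).

\begin{proposition}\label{prop:normal}
Under Assumptions \ref{a:basic} and \ref{a:id}(a), $\hat x\to x^*$ almost surely. If Assumption \ref{a:id}(b) also holds, then:
\begin{enumerate}[(a)]
\item Almost surely, $\hat x$ is unique for all large $M$.
\item $\sqrt M(\hat x-x^*)=WS_M+o_p(1)\xrightarrow{d}\Normal(0,W)$.
\item If $\nabla G(x^*)$ has full row rank, then almost surely, for all large $M$, $\hat x$ is the unique maximizer of $L_M$ subject to $G(x)=0$.
\end{enumerate}
\end{proposition}

At a regular equilibrium, part (c) applies and the $\theta$ block of $W$ is the familiar $(\dot\sigma'\cI\dot\sigma)^{-1}$ with $\dot\sigma=(I-\Psi_\sigma)^{-1}\Psi_\theta$. Parts (a) and (b) place no restriction on the rank of $G_\sigma$ or the row rank of $\nabla G$.

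\textbf{Remark on the conditions of BK.} Conditions (f) and (g) of their Proposition~4 imply both Assumption~\ref{a:id}(b) and the rank condition in (c). Indeed, (f) makes $\Psi_\theta'\cI\Psi_\theta$ nonsingular, and (g) says that $I-M_\Psi\Psi_\sigma$ is nonsingular, where $M_\Psi=I-\Psi_\theta(\Psi_\theta'\cI\Psi_\theta)^{-1}\Psi_\theta'\cI$. A vector $(t,\delta)$ lies in $\cT$ exactly when $\delta=\Psi_\theta t+\Psi_\sigma\delta$. If also $\Psi_\theta'\cI\delta=0$, then $\delta=M_\Psi\delta=M_\Psi\Psi_\sigma\delta$, so $\delta=0$ and $t=0$. Hence $(t,\delta)\mapsto\Psi_\theta'\cI\delta$ is one-to-one on $\cT$. This gives Assumption~\ref{a:id}(b) and $\dim\cT\le r$, which is full row rank.

\subsubsection{Efficiency}

When $\nabla G$ loses row rank, the equilibrium set $\cE=\{x\in X:G(x)=0\}$ need not be a manifold, and standard likelihood asymptotics can fail (Drton, 2009). We therefore state precisely what efficiency means. Consider data generated by sequences $x_M$ for which $\sqrt M(x_M-x^*)$ converges. Call such a sequence \emph{exact} if $G(x_M)=0$ and \emph{nearly exact} if $G(x_M)=o(M^{-1/2})$. An estimator $\tilde x$ is \emph{regular} along a class of sequences if $\sqrt M(\tilde x-x_M)$ has the same limit law along all of them.

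With logit shocks, a nearly exact sequence consists of exact equilibria of games whose payoffs are perturbed by $o(M^{-1/2})$. To see this, add $G_{ijk}$ to $\psi_{ijk}$ and subtract $\lambda\sum_{j\ge1}\sigma_{ijk}G_{ijk}$ from $u_{ik}$. The values $V_i$ are unchanged and the residual becomes zero.

Let $\cT_0\subseteq\cT$ be the linear span of the tangent cone of $\cE$ at $x^*$. Define $W_0$ as in \eqref{eq:W} from a basis of $\cT_0$, with $W_0=0$ if $\cT_0=\{0\}$.

\begin{proposition}\label{prop:eff}
Suppose that Assumptions \ref{a:basic} and \ref{a:id} hold.
\begin{enumerate}[(a)]
\item The NEP estimator is regular along nearly exact sequences. The limit law of any estimator with this property is the convolution of $\Normal(0,W)$ with another distribution.
\item Suppose also that $\Theta$ is a polytope and $G$ is real analytic near $X$, as with logit shocks and affine payoffs. Any estimator that is regular along exact sequences has asymptotic variance at least $W_0$. There is a single modification of $\hat x$ that is regular along exact sequences, with limit $\Normal(0,W_0)$, at every identified interior equilibrium.
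\end{enumerate}
\end{proposition}

The two bounds agree whenever $\cT_0=\cT$, which includes the case of full row rank. Otherwise an estimator can improve on NEP only by being sensitive to payoff errors of order $o(M^{-1/2})$. The modification in (b) shows that the classical bound is attainable everywhere, but we do not propose it as a practical method.

\subsubsection{Uniform Inference}

The matrix $W$ can jump where $\nabla G$ changes rank, so pointwise limits do not settle inference near such points. Choose $\kappa_M\to\infty$ with $\kappa_M^3/M\to0$, and set
\[
\hat H=\hat\cJ(\hat x)+\kappa_M\nabla G(\hat x)'\nabla G(\hat x),\qquad
\check x=\hat x+\hat H^{-1}\big[\nabla_xL_M(\hat x)-\kappa_M\nabla G(\hat x)'G(\hat x)\big].
\]
For a fixed vector $a\ne0$, let $\mathrm{CI}_M$ be the interval $a'\check x\pm z_{1-\alpha/2}(a'\hat H^{-1}a/M)^{1/2}$, where $z_{1-\alpha/2}$ is a standard normal quantile.

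\begin{proposition}\label{prop:unif}
Let $\mathcal K$ be a compact set of equilibria, each satisfying Assumptions \ref{a:basic} and \ref{a:id}. Then
\[
\liminf_{M\to\infty}\ \inf_{x\in\mathcal K}\ \Pr\nolimits_x(a'x\in\mathrm{CI}_M)\ge1-\alpha .
\]
At each fixed $x^*\in\mathcal K$, $\sqrt M(\check x-\hat x)\xrightarrow{p}0$ and $\hat H^{-1}\xrightarrow{p}W$.
\end{proposition}

\subsection{Convergence of the NEP Algorithm}

For global convergence we need the data to determine the CCPs without help from the equilibrium conditions.

\begin{assumption}[No aliasing]\label{a:alias}
If $\sigma\in\Xi$ and $p(\sigma)=p(\sigma^*)$, then $\sigma=\sigma^*$.
\end{assumption}

\begin{proposition}\label{prop:conv}
Suppose that Assumptions \ref{a:basic} and \ref{a:id} hold.
\begin{enumerate}[(a)]
\item Let Assumption \ref{a:alias} hold and fix $\gamma\ge0$. Almost surely, for all large $M$,
\[
\lim_{\ell\to\infty}(\hat\theta^\ell,\hat\sigma^\ell)=(\hat\theta,\hat\sigma)\quad\text{for every }\hat\sigma^0\in\Xi .
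\]
\item If in addition $\cI$ is nonsingular, there is a constant $C$ such that almost surely, for all large $M$, all $\hat\sigma^0\in\Xi$, and all $\ell\ge1$,
\[
\|\hat\sigma^\ell-\hat\sigma\|+\|\hat\theta^{\ell+1}-\hat\theta\|\le(C\mu_M)^{(\ell+1)/2}.
\]
\item Without Assumption \ref{a:alias}, for each sufficiently large $\gamma$ the conclusion of (a) holds for all $\hat\sigma^0$ in a neighborhood of $\sigma^*$ that does not depend on $M$.
\end{enumerate}
\end{proposition}

No spectral radius appears. With $\mu_M=\ln M/\sqrt M$, part (b) gives $\hat\theta^3-\hat\theta=o(M^{-1/2})$, so three iterations from an arbitrary starting value produce an efficient estimate. The reason starting values do not matter is that the likelihood dominates the penalty away from $\sigma^*$, so every update also does the work of a first stage.

With continuously observed data, Assumption~\ref{a:alias} always holds and $\cI$ is nonsingular. If shocks are logit and payoffs are affine, Assumption~\ref{a:id} then reduces to the uniqueness of $\theta^*$ given $\sigma^*$, which is condition (d) of BK.

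\section{The Role of the Sampling Interval}

\subsection{Conditions that Rule Out Aliasing}

With snapshot data, distinct intensity matrices can share a transition matrix. Blevins (2026) studies this identification problem for games. Let $\eta=N\lambda+\max_k\sum_{l\ne k}q_{kl}$ denote the total event rate.

\begin{proposition}\label{prop:alias}
Let Assumption \ref{a:basic} hold with snapshot data. Assumption \ref{a:alias} holds and $\cI$ is nonsingular under any one of the following conditions:
\begin{enumerate}[(a)]
\item $\eta\Delta\le\pi$.
\item The game is an entry-exit game, market size is a reversible process, and $N\lambda\Delta\le2\pi$.
\item The affine map $\sigma\mapsto Q(\sigma)P(\sigma^*)-P(\sigma^*)Q(\sigma)$ is one-to-one.
\end{enumerate}
\end{proposition}

Condition (a) is classical (see Cuthbert, 1972). Condition (c), which does not bound $\Delta$, uses the commutation idea of Barsotti, De Castro, Espinasse, and Rochet (2014).

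\addtocounter{example}{-1}
\begin{example}[continued]
The experiments of BK have $N=5$, $\lambda=\Delta=1$, and a birth-death process for market size. Condition (a) fails but (b) holds, whatever the payoffs. The NEP algorithm is therefore globally convergent in large samples at every identified equilibrium of that design.
\end{example}

\subsection{Hardness Above the Threshold}

Aliased CCPs can sometimes be told apart by the equilibrium conditions, so Assumption~\ref{a:id} may hold when Assumption~\ref{a:alias} fails. By Proposition~\ref{prop:conv}(c), a sufficiently fine fixed grid then contains a successful starting value. The next result shows that no tractable method covers this case in general, even with unlimited data.

\begin{proposition}\label{prop:hard}
Fix a rational $\Delta>0$ and any $\bar\eta>\pi/\Delta$. Consider single-agent models with three actions, logit shocks, payoffs affine in $\theta$, and $\eta\le\bar\eta$ that satisfy Assumptions \ref{a:basic} and \ref{a:id} and have a rational transition matrix $P(\sigma^*)$. Unless $\mathrm{NP}=\mathrm{RP}$, no randomized polynomial-time algorithm, given any such model and $P(\sigma^*)$, returns $\tilde\theta$ with $\|\tilde\theta-\theta^*\|_\infty<1$ with probability at least $2/3$.
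\end{proposition}

When $\eta\Delta\le\pi$, the same task takes one matrix logarithm and linear algebra, so the constant $\pi$ is sharp. Cubitt, Eisert, and Wolf (2012) used the branches of the logarithm to show that deciding whether a generator exists is NP-hard. We use the same source of hardness, but here a generator is known to exist and the parameter is identified.

\section{Conclusion}

A vanishing exact penalty yields a sequential estimator that is efficient at every identified equilibrium of a continuous-time game, supports uniformly valid inference, and in large samples converges from any starting value unless the CCPs are aliased. Under aliasing, local convergence survives and the global problem is NP-hard in the worst case.

Our results hold the game fixed as the number of markets grows. The required sample size depends on the game and may be large when some states are rarely visited, and we have not studied finite-sample performance or the choice of $\mu_M$ by simulation. We also do not know the best constant in Proposition~\ref{prop:alias}(b) for games with many firms.

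\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Aguirregabiria, V. and M. Marcoux (2021). Imposing equilibrium restrictions in the estimation of dynamic discrete games. \emph{Quantitative Economics} 12.

Aguirregabiria, V. and P. Mira (2002). Swapping the nested fixed point algorithm: A class of estimators for discrete Markov decision models. \emph{Econometrica} 70.

Aguirregabiria, V. and P. Mira (2007). Sequential estimation of dynamic discrete games. \emph{Econometrica} 75.

Arcidiacono, P., P. Bayer, J. R. Blevins, and P. B. Ellickson (2016). Estimation of dynamic discrete choice models in continuous time with an application to retail competition. \emph{Review of Economic Studies} 83.

Barsotti, F., Y. De Castro, T. Espinasse, and P. Rochet (2014). Estimating the transition matrix of a Markov chain observed at random times. arXiv:1405.0384.

Blevins, J. R. (2026). Identification and estimation of continuous-time dynamic discrete choice games. \emph{Quantitative Economics} 17.

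Blevins, J. R. and Y. Jeong (2026). Multiplicity and uniqueness of equilibria in continuous-time dynamic discrete games. arXiv:2610.33660.

Blevins, J. R. and M. Kim (2024). Nested pseudo likelihood estimation of continuous-time dynamic discrete games. \emph{Journal of Econometrics} 238. Numbering follows arXiv:2108.02182, version of January 2023.

Bugni, F. A. and J. Bunting (2021). On the iterated estimation of dynamic discrete choice games. \emph{Review of Economic Studies} 88.

Cubitt, T. S., J. Eisert, and M. M. Wolf (2012). The complexity of relating quantum channels to master equations. \emph{Communications in Mathematical Physics} 310.

Cuthbert, J. R. (1972). On uniqueness of the logarithm for Markov semi-groups. \emph{Journal of the London Mathematical Society} (2) 4.

Dearing, A. and J. R. Blevins (2025). Efficient and convergent sequential pseudo-likelihood estimation of dynamic discrete games. \emph{Review of Economic Studies} 92.

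Drton, M. (2009). Likelihood ratio tests and singularities. \emph{Annals of Statistics} 37.

Drusvyatskiy, D. and A. S. Lewis (2018). Error bounds, quadratic growth, and linear convergence of proximal methods. \emph{Mathematics of Operations Research} 43.

Fletcher, R. (1982). A model algorithm for composite nondifferentiable optimization problems. \emph{Mathematical Programming Study} 17.

Fukasawa, T. (2026a). Sequential algorithm for structural estimations with equilibrium constraints. arXiv:2606.04356.

Fukasawa, T. (2026b). Lagrange multipliers in maximum likelihood estimations and least squares problems with constraints. arXiv:2606.07984.

Gallant, A. R., H. Hong, M. P. Leung, and J. Li (2022). Constrained estimation using penalization and MCMC. \emph{Journal of Econometrics} 228.

Han, S.-P. and O. L. Mangasarian (1979). Exact penalty functions in nonlinear programming. \emph{Mathematical Programming} 17.

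Higham, N. J. (2008). \emph{Functions of Matrices}. SIAM.

Kasahara, H. and K. Shimotsu (2012). Sequential estimation of structural models with a fixed point constraint. \emph{Econometrica} 80.

Luo, Y. and P. Sang (2024). Efficient estimation of structural models via sieves. arXiv:2204.13488.

Pesendorfer, M. and P. Schmidt-Dengler (2008). Asymptotic least squares estimators for dynamic games. \emph{Review of Economic Studies} 75.

Pesendorfer, M. and P. Schmidt-Dengler (2010). Sequential estimation of dynamic discrete games: A comment. \emph{Econometrica} 78.

Stoica, P. and B. C. Ng (1998). On the Cram\'er--Rao bound under parametric constraints. \emph{IEEE Signal Processing Letters} 5.

Valiant, L. G. and V. V. Vazirani (1986). NP is as easy as detecting unique solutions. \emph{Theoretical Computer Science} 47.

van den Dries, L. (1998). \emph{Tame Topology and O-minimal Structures}. Cambridge University Press.

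van den Dries, L. and C. Miller (1996). Geometric categories and o-minimal structures. \emph{Duke Mathematical Journal} 84.

van der Vaart, A. W. (1998). \emph{Asymptotic Statistics}. Cambridge University Press.
\par}

\appendix

\section{Proofs}\label{app:proofs}

We write $\mu=\mu_M$. The letters $c$ and $C$ denote positive constants that may change from line to line. They may depend on the model, $x^*$, and $\gamma$, but not on $M$, $\ell$, or the starting value.

\subsection{Preliminary Lemmas}

Let $x^\circ\in\cE$ be a reference equilibrium. Except in the proof of Proposition~\ref{prop:unif}, we take $x^\circ=x^*$. Put $p^\circ=p(\sigma^\circ)$, $\xi_\nu=\bar n_\nu-\bar\tau_\nu p^\circ_\nu$, and $D(\sigma)=\|p(\sigma)-p^\circ\|$. The functions $p_\nu$ are smooth and positive on the compact set $\Xi$. So, whenever the $\bar\tau_\nu$ are bounded away from zero,
\begin{equation}\label{eq:basic}
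\begin{split}
L_M(\sigma)-L_M(\sigma^\circ)
&=\sum_\nu\xi_\nu\ln\frac{p_\nu}{p_\nu^\circ}-\sum_\nu\bar\tau_\nu\Big[p_\nu-p_\nu^\circ-p_\nu^\circ\ln\frac{p_\nu}{p_\nu^\circ}\Big]\\
&\le C\|\xi\|D(\sigma)-cD(\sigma)^2 .
\end{split}
\end{equation}
By \eqref{eq:nep}, the left side at $\hat\sigma$ is at least $\mu\|G(\hat x)\|\ge0$. Hence
\begin{equation}\label{eq:resid}
D(\hat\sigma)\le C\|\xi\|,\qquad \|G(\hat x)\|\le C\|\xi\|^2/\mu .
\end{equation}
The three lemmas below maintain Assumptions~\ref{a:basic} and \ref{a:id}.

\begin{lemma}\label{lem:id}
For all $x^\circ\in\cE$ near $x^*$ and all $x\in X$, $\|x-x^\circ\|\le C(D(\sigma)+\|G(x)\|)$. Consequently $\|\hat x-x^\circ\|\le C\|\xi\|$ whenever \eqref{eq:resid} holds and $\|\xi\|\le\mu$.
\end{lemma}

\begin{proof}
Let $\Phi(x)=(p(\sigma),G(x))$. The Jacobian of $p$ at $\sigma^*$ has the same kernel as $\cI$, so $\nabla\Phi(x^*)$ is one-to-one by Assumption~\ref{a:id}(b). Thus $\|\Phi(x)-\Phi(x^\circ)\|\ge c\|x-x^\circ\|$ when both points lie in a small open ball around $x^*$. Outside that ball, $\Phi(x)$ is bounded away from $\Phi(x^*)$ by Assumption~\ref{a:id}(a) and compactness. It is therefore also bounded away from $\Phi(x^\circ)$ for $x^\circ$ near $x^*$. Since $X$ is bounded, the inequality follows.
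\end{proof}

Let $\varphi(\sigma)=\min_{\theta\in\Theta}\|G(\theta,\sigma)\|$. Note that $\varphi(\sigma;\bar\sigma)=\|(I-\Pi)(G+G_\sigma(\sigma-\bar\sigma))\|$, where $\Pi$ is the orthogonal projection onto the range of $G_\theta$. Hence $\varphi(\cdot\,;\bar\sigma)$ is convex, and it is bounded and Lipschitz on $\Xi$ uniformly in $\bar\sigma\in\Xi$.

\begin{lemma}\label{lem:profile}
There are a closed ball $\cN$ around $\sigma^*$ and a constant $\Lambda$ such that $\vartheta$ is unique and Lipschitz on $\cN$, and
\[
|\varphi(\sigma)-\varphi(\sigma;\bar\sigma)|\le\Lambda\|\sigma-\bar\sigma\|^2\qquad\text{for all }\bar\sigma\in\cN,\ \sigma\in\Xi .
\]
\end{lemma}

\begin{proof}
By Assumption~\ref{a:id}(a), $\theta^*$ is the only zero of $G(\cdot,\sigma^*)$. So all minimizers tend to $\theta^*$ as $\sigma\to\sigma^*$, and they eventually solve $G_\theta'G=0$. Assumption~\ref{a:id}(b), applied to $h=(t,0)$, shows that $G_\theta(x^*)$ has full column rank. The derivative of $G_\theta'G$ in $\theta$ at $x^*$ is thus the nonsingular matrix $G_\theta'G_\theta$. By the implicit function theorem, there is a ball around $\sigma^*$ on which $\vartheta$ is unique, continuously differentiable, and interior to $\Theta$, and on which $G_\theta(\vartheta(\sigma),\sigma)$ has full column rank. Let $\cN$ be the closed ball with half that radius.

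Take $\bar\sigma\in\cN$ and $\delta=\sigma-\bar\sigma$ with $\|\delta\|$ below a small constant. For $\|t\|\le C\|\delta\|$,
\[
G(\vartheta(\bar\sigma)+t,\sigma)=G+G_\theta t+G_\sigma\delta+O(\|\delta\|^2),
\]
with the right side evaluated at $(\vartheta(\bar\sigma),\bar\sigma)$. Choosing $t=\vartheta(\sigma)-\vartheta(\bar\sigma)$ gives $\varphi(\sigma;\bar\sigma)\le\varphi(\sigma)+C\|\delta\|^2$. The vector $t=-(G_\theta'G_\theta)^{-1}G_\theta'G_\sigma\delta$ attains $\varphi(\sigma;\bar\sigma)$ because $G_\theta'G=0$, and choosing it gives $\varphi(\sigma)\le\varphi(\sigma;\bar\sigma)+C\|\delta\|^2$. For larger $\|\delta\|$, both functions are bounded, so it suffices to enlarge $\Lambda$.
\end{proof}

By the strong law, the law of the iterated logarithm, and \eqref{eq:mu}, almost surely $\bar n$ and $\bar\tau$ converge to their means and $\|\xi\|=o(\mu)$. For almost sure statements we fix such a sample path and take $M$ large. Since $\nabla L_M(\sigma^*)=\sum_\nu\xi_\nu\nabla\ln p_\nu(\sigma^*)$, Lemma~\ref{lem:id} and \eqref{eq:resid} give
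\begin{equation}\label{eq:small}
\|\hat x-x^*\|=o(\mu),\qquad\|G(\hat x)\|=o(\mu),\qquad\|\nabla L_M(\hat\sigma)\|=o(\mu).
\end{equation}
In particular $\hat x$ is interior, so $h=0$ minimizes the convex function $-\nabla_xL_M(\hat x)'h+\mu\|G(\hat x)+\nabla G(\hat x)h\|$. Its subgradient condition provides a vector $v$ with
\begin{equation}\label{eq:foc}
\|v\|\le1,\qquad G(\hat x)=\|G(\hat x)\|\,v,\qquad\nabla_xL_M(\hat x)=\mu\nabla G(\hat x)'v .
\end{equation}
Define $F(\sigma)=-L_M(\sigma)+\mu\varphi(\sigma)$, which is minimized at $\hat\sigma$.

\begin{lemma}\label{lem:growth}
Almost surely, for all large $M$, every maximizer $\hat x$ in \eqref{eq:nep} satisfies
\[
F(\sigma)-F(\hat\sigma)\ge c\min\{\|\sigma-\hat\sigma\|^2,\ \mu\|\sigma-\hat\sigma\|\}\qquad\text{for all }\sigma\in\Xi .
\]
\end{lemma}

\begin{proof}
Put $\delta=\sigma-\hat\sigma$ and $e=\|\delta\|$.

\textit{Step 1. The case $e\ge\mu$.} By \eqref{eq:basic},
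\[
F(\sigma)-F(\hat\sigma)\ge F(\sigma)-F(\sigma^*)\ge cD(\sigma)^2+\mu\varphi(\sigma)-C\|\xi\|^2 .
\]
Lemma~\ref{lem:id} at $(\vartheta(\sigma),\sigma)$ and \eqref{eq:small} give $D(\sigma)+\varphi(\sigma)\ge ce$. As $e^2\ge\mu e$, the first two terms on the right sum to at least $c\mu e$. The third is $o(\mu^2)$, which is negligible in comparison.

\textit{Step 2. An expansion for $e\le\mu$.} From here on, $o(\cdot)$ refers to $M\to\infty$ and is uniform over $e\le\mu$. Let $g=G(\hat x)$, and let $\hat B$ and $B$ be the values of $(I-\Pi)G_\sigma$ at $\hat x$ and $x^*$. Then $\hat B\to B$ because $G_\theta(x^*)$ has full column rank. The $\theta$ block of \eqref{eq:foc} says that $\Pi v=0$ at $\hat x$. Therefore
\[
\nabla L_M(\hat\sigma)=\mu\hat B'v,\qquad\varphi(\sigma;\hat\sigma)=\|w\|,\quad\text{where }w=g+\hat B\delta .
\]
By \eqref{eq:small}, $\hat B'v=o(1)$, and hence $B'v=o(1)$. A Taylor expansion of $L_M$, Lemma~\ref{lem:profile}, and the identity $v'g=\|g\|$ yield
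\begin{equation}\label{eq:expand}
\begin{split}
F(\sigma)-F(\hat\sigma)&\ge-\mu v'\hat B\delta+\tfrac12\delta'\cI\delta+\mu(\|w\|-\|g\|)-o(e^2)\\
&=\tfrac12\delta'\cI\delta+\mu(\|w\|-v'w)-o(e^2).
\end{split}
\end{equation}

\textit{Step 3. The penalty supplies any curvature that $\cI$ lacks.} Since $\|v\|\le1$ and $\|w\|\le C\mu$,
\[
\big\|w-\|w\|v\big\|^2\le2\|w\|(\|w\|-v'w)\le C\mu(\|w\|-v'w).
\]
Moreover, $g=\|g\|v$ and $\big|\|w\|-\|g\|\big|\le Ce$, so
\[
B'(w-\|w\|v)=B'\hat B\delta-(\|w\|-\|g\|)B'v=B'B\delta+o(e).
\]
Thus \eqref{eq:expand} is at least $\tfrac12\delta'\cI\delta+c\|B'B\delta\|^2-o(e^2)$. If the quadratic form in this bound vanishes, then $\cI\delta=0$ and $B\delta=0$. The latter means that $(t,\delta)\in\cT$ for some $t$, so $\delta=0$ by Assumption~\ref{a:id}(b). The form is therefore positive definite, and $F(\sigma)-F(\hat\sigma)\ge ce^2$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:normal}}

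\textbf{Consistency and uniqueness.} The bounds in \eqref{eq:resid} do not use Assumption~\ref{a:id}. They show that almost surely every limit point of $\hat x$ satisfies $G=0$ and $p=p(\sigma^*)$. By Assumption~\ref{a:id}(a), it equals $x^*$. Under Assumption~\ref{a:id}(b), Lemma~\ref{lem:growth} makes $\hat\sigma$ unique and Lemma~\ref{lem:profile} makes $\hat\theta=\vartheta(\hat\sigma)$ unique.

\textbf{Asymptotic normality.} Since $\|\xi\|=O_p(M^{-1/2})$, Lemma~\ref{lem:id} shows that $\hat h=\sqrt M(\hat x-x^*)$ is $O_p(1)$. By \eqref{eq:resid}, $\sqrt M\,G(\hat x)=O_p(1/(\mu\sqrt M))=o_p(1)$. Hence $\nabla G(x^*)\hat h=o_p(1)$, and we can write $\hat h=U\hat z+o_p(1)$. Because $\nabla G(x^*)U=0$, equation \eqref{eq:foc} gives
\[
\sqrt M\,U'\nabla_xL_M(\hat x)=\mu\sqrt M\,\big[(\nabla G(\hat x)-\nabla G(x^*))U\big]'v=O_p(\mu)=o_p(1).
\]
The left side equals $U'(S_M-\cJ\hat h)+o_p(1)$. Thus $\hat z=(U'\cJ U)^{-1}U'S_M+o_p(1)$ and $\hat h=WS_M+o_p(1)$. The limiting variance is $W\cJ W=W$.

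\textbf{Equality with the MLE.} By \eqref{eq:small} and \eqref{eq:foc}, $\nabla G(\hat x)'v\to0$. Under full row rank this forces $v\to0$. Once $\|v\|<1$, the identity $G(\hat x)=\|G(\hat x)\|v$ implies $G(\hat x)=0$. The objective in \eqref{eq:nep} equals $L_M$ on $\cE$, and its unique maximizer lies in $\cE$. So $\hat x$ is the unique maximizer of $L_M$ on $\cE$. \qed

\subsection{Proof of Proposition~\ref{prop:eff}}

We use Theorem 25.20 of van der Vaart (1998). It states that if a parameter is differentiable relative to a cone of scores, then the asymptotic variance of a regular estimator is at least the variance of the efficient influence function. If the cone is convex, the limit law has the corresponding normal law as a convolution factor. Our likelihood is a smooth curved exponential family, so it is differentiable in quadratic mean. If $\sqrt M(x_M-x^*)\to h$, the log likelihood ratio is $h'S_M-\frac12h'\cJ h+o_p(1)$.

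\textbf{Part (a).} Along a nearly exact sequence, $h\in\cT$, so $W\cJ h=h$. Le Cam's third lemma and Proposition~\ref{prop:normal}(b) then give $\sqrt M(\hat x-x_M)\xrightarrow{d}\Normal(0,W)$. Conversely, $x^*+h/\sqrt M$ is nearly exact for every $h\in\cT$. In the model $x^*+\cT$, the efficient influence function is $W$ times the score, and its variance is $W$. The convolution statement follows.

\textbf{Part (b).} The set $\cE$ is compact and definable in the o-minimal structure $\R_{\mathrm{an}}$ (van den Dries and Miller, 1996). We use three facts about such structures (van den Dries, 1998, Chapters 3 and 4).
\begin{enumerate}[(i)]
\item A bounded definable function of one variable has one-sided limits.
\item A definable map is continuous on each piece of some finite definable partition of its domain.
\item A finite definable partition of a closed set can be refined into finitely many connected strata, such that the frontier of each stratum is a union of strata of lower dimension.
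\end{enumerate}

\textit{Step 1. Lower bound.} If $h$ is in the tangent cone, then $\dist(x^*+th,\cE)/t$ has lower limit zero as $t\downarrow0$. By (i) it tends to zero, so $\cE$ contains a path $x^*+th+o(t)$. Since $W_0\cJ h=h$ on $\cT_0$, the efficient influence function for these paths is $W_0$ times the score. The variance bound follows.

\textit{Step 2. Construction.} For $x\in\cE$, let $\Pi_0(x)$ be the orthogonal projection onto the span of the tangent cone at $x$. This map is definable. By (ii) and (iii), fix a stratification of $\cE$ such that $\Pi_0$ is continuous, and hence of constant rank, on each stratum. Among the strata within distance $M^{-1/3}$ of $\hat x$, select one of lowest dimension. Pick a point $\tilde x$ in it whose distance to $\hat x$ is within $1/M$ of the infimum, and set
\[
x^\dagger=\tilde x+\big[\Pi_0(\tilde x)\hat\cJ(\tilde x)\Pi_0(\tilde x)\big]^+\nabla_xL_M(\tilde x),
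\]
where $+$ denotes the Moore--Penrose inverse. If no stratum qualifies, set $x^\dagger=\hat x$.

\textit{Step 3. Limit.} Every stratum not containing $x^*$ either is at a positive distance from $x^*$ or has higher dimension than the stratum of $x^*$. The stratum of $x^*$ is therefore selected with probability tending to one. Then $\tilde h=\sqrt M(\tilde x-x^*)=O_p(1)$, and the Moore--Penrose inverse converges in probability to $W_0$. Hence
\[
\sqrt M(x^\dagger-x^*)=W_0S_M+(I-W_0\cJ)\tilde h+o_p(1).
\]
Since $\tilde x\in\cE$, the definition of the tangent cone gives $\dist(\tilde h,\cT_0)=o_p(1)$. The middle term is thus $o_p(1)$. Regularity along exact sequences follows from Le Cam's third lemma as in part (a). \qed

\subsection{Proof of Proposition~\ref{prop:unif}}

By compactness, it suffices to consider data generated by $x_M\in\mathcal K$ with $x_M\to x^*\in\mathcal K$. Write $\kappa=\kappa_M$, let $\cJ_M$ be the information matrix at $x_M$, and put
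\[
S_M^\circ=\sqrt M\,\nabla_xL_M(x_M),\qquad H_M=\cJ_M+\kappa\nabla G(x_M)'\nabla G(x_M).
\]
Counts and exposures have uniformly bounded moments of every order. So, with $x^\circ=x_M$, we have $\|\xi\|=O_p(M^{-1/2})$ and $S_M^\circ\xrightarrow{d}\Normal(0,\cJ)$. Lemma~\ref{lem:id} gives $\hat x-x_M=O_p(M^{-1/2})$. By Assumption~\ref{a:id}(b), $\cJ+\nabla G(x^*)'\nabla G(x^*)$ is positive definite. Therefore
\begin{equation}\label{eq:H}
cI\le H_M\le C\kappa I,\qquad\hat H-H_M=O_p(\kappa M^{-1/2}).
\end{equation}
Expanding around $x_M$, where $G(x_M)=0$, gives
\[
\nabla_xL_M(\hat x)-\kappa\nabla G(\hat x)'G(\hat x)=\nabla_xL_M(x_M)-H_M(\hat x-x_M)+O_p(\kappa/M).
\]
Together with \eqref{eq:H}, this implies
\begin{equation}\label{eq:check}
\sqrt M(\check x-x_M)=H_M^{-1}S_M^\circ+O_p(\kappa M^{-1/2}).
\end{equation}

Let $s_M^2=a'H_M^{-1}a$ and $b_M=H_M^{-1}a/s_M$. By \eqref{eq:H}, $s_M^2\ge c/\kappa$, the vectors $b_M$ are bounded, and $a'\hat H^{-1}a/s_M^2\xrightarrow{p}1$. The studentized error of $a'\check x$ is therefore
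\[
b_M'S_M^\circ+O_p(\kappa^{3/2}M^{-1/2})+o_p(1)=b_M'S_M^\circ+o_p(1).
\]
Since $b_M'\cJ_Mb_M\le b_M'H_Mb_M=1$, every subsequential limit is normal with mean zero and variance at most one. This proves the coverage claim.

Now let $x_M=x^*$, fix any vector $a$, and put $y_M=H_M^{-1}a$. This sequence is bounded and $\kappa\|\nabla G(x^*)y_M\|^2\le a'y_M$, so its limit points lie in $\cT$. Also $U'\cJ y_M=U'a$, so every limit point equals $Wa$. Thus $H_M^{-1}\to W$. The remaining claims follow from \eqref{eq:H}, \eqref{eq:check}, and Proposition~\ref{prop:normal}(b). \qed

\subsection{Proof of Proposition~\ref{prop:conv}}

Let $\sigma^+$ be any update from $\bar\sigma$, and put $e=\|\bar\sigma-\hat\sigma\|$ and $e_+=\|\sigma^+-\hat\sigma\|$.

\textit{Step 1. Under Assumption \ref{a:alias}, every update lands near $\sigma^*$.} The functions $\varphi(\cdot\,;\bar\sigma)$ and $\|\cdot-\bar\sigma\|^2$ are Lipschitz on $\Xi$, uniformly in $\bar\sigma$. Comparing $\sigma^+$ with $\sigma^*$ in the update gives $L_M(\sigma^*)-L_M(\sigma^+)\le C\mu\|\sigma^+-\sigma^*\|$. We also have $\|\xi\|\le\mu$ and $D(\sigma^+)\le C\|\sigma^+-\sigma^*\|$. So \eqref{eq:basic} yields
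\[
D(\sigma^+)^2\le C\mu\|\sigma^+-\sigma^*\| .
\]
By Assumption~\ref{a:alias} and compactness, $\sigma^+\to\sigma^*$ as $M\to\infty$, uniformly in $\bar\sigma\in\Xi$. If $\cI$ is also nonsingular, the argument of Lemma~\ref{lem:id} applied to $p$ alone gives $D(\sigma)\ge c\|\sigma-\sigma^*\|$ on $\Xi$. In that case
\begin{equation}\label{eq:first}
\|\sigma^+-\sigma^*\|\le C\mu .
\end{equation}

\textit{Step 2. Contraction near $\sigma^*$.} Let $\bar\sigma\in\cN$. Comparing $\sigma^+$ with $\hat\sigma$ in the update and applying Lemma~\ref{lem:profile} at both points,
\[
F(\sigma^+)-F(\hat\sigma)\le(\Lambda-\gamma)\mu\|\sigma^+-\bar\sigma\|^2+(\Lambda+\gamma)\mu e^2 .
\]
By Lemma~\ref{lem:growth}, the left side is at least $c\min\{e_+^2,\mu e_+\}$. If $\gamma\ge\Lambda$, the right side is at most $C\mu e^2$. For general $\gamma\ge0$ it is at most $C\mu(e_+^2+e^2)$. Now
\[
\mu e_+^2=\max\{\mu,e_+\}\,\min\{e_+^2,\mu e_+\},
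\]
and under Assumption~\ref{a:alias} the first factor tends to zero uniformly by Step 1. The term $C\mu e_+^2$ can then be absorbed into the left side. Thus, if $\gamma\ge\Lambda$ or Assumption~\ref{a:alias} holds, we have $\min\{e_+^2,\mu e_+\}\le C\mu e^2$, which implies
\begin{equation}\label{eq:contract}
e_+\le C_1\max\{\sqrt\mu,\,e\}\,e
\end{equation}
for a constant $C_1$.

\textit{Step 3. Conclusion.} For (a), Step 1 shows that for large $M$ every iterate $\hat\sigma^\ell$ with $\ell\ge1$ lies in $\cN$ and has $C_1\max\{\sqrt\mu,e\}\le1/2$. By \eqref{eq:contract}, $\hat\sigma^\ell\to\hat\sigma$. Lemma~\ref{lem:profile} gives $\|\hat\theta^{\ell+1}-\hat\theta\|\le C\|\hat\sigma^\ell-\hat\sigma\|$.

For (b), \eqref{eq:first} and \eqref{eq:small} give $\|\hat\sigma^\ell-\hat\sigma\|\le C\mu$ for all $\ell\ge1$. Then \eqref{eq:contract} reads $e_+\le C\sqrt\mu\,e$, and the bound follows by induction.

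For (c), let $\gamma\ge\Lambda$. Choose $\epsilon_1\le1/(4C_1)$ such that $\cN$ has radius at least $3\epsilon_1$. If $\|\hat\sigma^0-\sigma^*\|\le\epsilon_1$ and $M$ is large, then $\|\hat\sigma^0-\hat\sigma\|\le2\epsilon_1$. By \eqref{eq:contract} and induction, the iterates stay in $\cN$ and their distance to $\hat\sigma$ at least halves at each step. \qed

\subsection{Proof of Proposition~\ref{prop:alias}}

If all eigenvalues of a matrix $A$ have imaginary parts in $(-\pi,\pi)$, then $A$ is the principal logarithm of $e^A$, and the principal logarithm is analytic near $e^A$ (Higham, 2008, Chapters 1 and 11). Suppose that this holds for $A=\Delta Q(\sigma)$ and all $\sigma\in\Xi$. Then $\sigma$ is a smooth function of $P(\sigma)$. So $P$ and its derivative are one-to-one, which gives both conclusions.

\textbf{Part (a).} Every exit rate is strictly below $\eta$ because $\sigma_{i0k}>0$. By Gershgorin's theorem, every eigenvalue $z$ of $Q(\sigma)$ satisfies $|\operatorname{Im}z|<\eta\le\pi/\Delta$.

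\textbf{Part (b).} Weight each state by the stationary probability of its market size. In the resulting inner product $Q_0$ is self-adjoint. The intensity matrix of firm $i$ is a direct sum of blocks
\[
\begin{bmatrix}-h_1&h_1\\h_2&-h_2\end{bmatrix},\qquad0<h_1,h_2<\lambda ,
\]
each acting on two states of equal weight. The skew-adjoint part of such a block has norm $|h_1-h_2|/2<\lambda/2$. So the skew-adjoint part of $Q(\sigma)$ has norm below $N\lambda/2$. If $f$ is a unit eigenvector with eigenvalue $z$, then $|\operatorname{Im}z|=|\operatorname{Im}\langle Qf,f\rangle|<N\lambda/2\le\pi/\Delta$.

\textbf{Part (c).} The matrix $Q(\sigma)$ commutes with $P(\sigma)$. If $P(\sigma)=P(\sigma^*)$, the map in (c) therefore vanishes at both $\sigma$ and $\sigma^*$, so $\sigma=\sigma^*$. Next, differentiate $QP-PQ=0$ at $\sigma^*$ in a direction $\delta$ along which the derivative of $P$ is zero. This shows that the linear part of the map in (c) annihilates $\delta$, so $\delta=0$. \qed

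\subsection{Proof of Proposition~\ref{prop:hard}}

By Valiant and Vazirani (1986), if a randomized polynomial-time algorithm finds the satisfying assignment of every uniquely satisfiable Boolean formula, then $\mathrm{NP}=\mathrm{RP}$. We reduce this problem to estimation.

\textit{Step 1. Linear equations.} Write the formula as a circuit of NAND gates. For binary inputs $y_1,y_2$, the equation $y_1+y_2+2y_3-y_4=2$ has exactly one binary solution $(y_3,y_4)$, and $y_3$ is the NAND of the inputs. Use one such equation for each gate, require the output to equal one, and substitute $s=2y-1$. This gives a rational affine subspace of $\R^n$ that contains exactly one vector $s^*\in\{-1,1\}^n$. Gaussian elimination writes the subspace as $s(\theta)=s^0+Z\theta$, where $\theta$ is a subvector of $s$. If there are no free coordinates, elimination already finds $s^*$. Otherwise let $\Theta=[-2,2]^r$ and $s(\theta^*)=s^*$.

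\textit{Step 2. The model.} Fix $\pi/\Delta<R_1<\lambda<\bar\eta$ and $0<q<\bar\eta-\lambda$ such that $\lambda$, $e^{-\Delta R_1}$, and $e^{-\Delta q}$ are rational. The states are pairs $(m,k)\in\{1,\dots,n\}\times\mathbb Z_4$, and the initial state is uniform. At rate $q$, nature draws a new state uniformly. Thus $Q_0=q(O-I)$, where all entries of $O$ equal $1/(4n)$, and $\eta\le\bar\eta$. Flow payoffs are zero. The agent can stay, or move to $(m,k\pm1)$ for the payoff $\psi_0\pm\psi_1s_m(\theta)$.

The Bellman equation has a unique solution, and the model is invariant under rotating $k$. So the value function does not depend on $k$, and the two moves in block $m$ have probabilities
\[
\sigma_\pm(s_m)=\frac{e^{\psi_0\pm\psi_1s_m}}{1+2e^{\psi_0}\cosh(\psi_1s_m)} .
\]
Choose $\psi_0$ and $\psi_1>0$ so that $\lambda\sigma_\pm(1)=(R_1\pm\pi/\Delta)/2$. None of these constants depends on the formula, and all can be computed to any precision in polynomial time. The total rate $R(s)=\lambda(\sigma_+(s)+\sigma_-(s))$ is even, with $R'(s)>0$ for $s>0$ and $R(1)=R_1$. The net rate $\omega(s)=\lambda(\sigma_+(s)-\sigma_-(s))$ is odd, with $\omega(1)=\pi/\Delta$.

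\textit{Step 3. The transition matrix does not depend on $s^*$.} The agent's intensity matrix $Q_1$ has zero row and column sums, so it commutes with $Q_0$. Hence
\[
P=\big[e^{-\Delta q}I+(1-e^{-\Delta q})O\big]\exp(\Delta Q_1).
\]
Block $m$ of $Q_1$ is circulant, with eigenvalues $0$, $-R(s_m)\pm\mathrm i\,\omega(s_m)$, and $-2R(s_m)$ in the Fourier basis. For both $s_m=1$ and $s_m=-1$, the corresponding eigenvalues of $\exp(\Delta Q_1)$ are $1$, $-e^{-\Delta R_1}$, $-e^{-\Delta R_1}$, and $e^{-2\Delta R_1}$. So $P(\sigma^*)$ is a rational matrix that can be written down from $n$ alone.

\textit{Step 4. The model is identified.} Assumption~\ref{a:basic} holds for small $\epsilon$. For any $\theta$, the matrix $P$ determines $\exp(\Delta Q_1)$. Its eigenvalue on the alternating vector of block $m$ is $e^{-2\Delta R(s_m(\theta))}$. So $P=P(\sigma^*)$ forces $|s_m(\theta)|=1$ for all $m$, and hence $\theta=\theta^*$. This is Assumption~\ref{a:id}(a).

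In a single-agent model $\Psi_\sigma=0$ at the solution (BK, Proposition~1), so $G_\sigma$ is nonsingular. Every $h=(t,\delta)\in\cT$ is therefore the derivative of the solution path through $\theta^*$ in direction $t$. If $h'\cJ h=0$, the derivative of $P$ along that path vanishes. Then $R'(s_m^*)(Zt)_m=0$ for all $m$, so $t=0$ and $h=0$. This is Assumption~\ref{a:id}(b).

Finally, taking signs of an estimate with $\|\tilde\theta-\theta^*\|_\infty<1$ recovers $\theta^*$, and with it $s^*$ and the satisfying assignment. \qed

\section{Implementation Details}\label{app:impl}

With logit shocks, affine payoffs, and convex $\Theta$, Step 1 of the algorithm is a linear least squares problem. With continuously observed data, $L_M$ is concave, so Step 2 is a convex program in every sample and for any payoff specification.

With snapshot data $L_M$ need not be concave, but Step 2 still reduces to a convex program in the cases of Proposition~\ref{prop:alias}. Let $\hat P$ be the matrix of transition frequencies. In cases (a) and (b), read a vector $\tilde\sigma$ off the entries of $\Delta^{-1}\log\hat P-Q_0$. In case (c), let $\tilde\sigma$ be the least squares solution of $Q(\sigma)\hat P=\hat PQ(\sigma)$. Either way $\tilde\sigma$ is a smooth function of $\hat P$ near $P(\sigma^*)$, so $\tilde\sigma-\sigma^*=o(\mu_M)$ almost surely. By \eqref{eq:first}, restricting Step 2 to the ball $\|\sigma-\tilde\sigma\|\le\sqrt{\mu_M}$ leaves all iterates unchanged for large $M$. On that ball the Hessian of $L_M$ is $-\cI+o(1)$, so the objective is strictly concave.

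\section{A Singular Equilibrium}\label{app:example}

Consider the entry-exit game with two firms, no exogenous state, no switching costs, $\lambda=1$, logit shocks, and $u_i=(1+y_i)(\theta_1+\theta_2y_{-i})$. Blevins and Jeong (2026) show that duopolies of this kind reduce to two equations. Write $V_i=c_i+a_iy_i+d_iy_{-i}+b_iy_iy_{-i}$ and $\beta=1/(1+\rho)$. After a move, firm $i$'s status has mean $\tanh(a_i+b_iy_{-i})$. Matching coefficients in the Bellman equation gives $b_1=b_2=b=\theta_2/(\rho+2)$, an equation that determines $c_i$, and
\begin{align*}
d_i&=\beta\Big[\theta_2+\tfrac12\ln\frac{\cosh(a_i+b)}{\cosh(a_i-b)}\Big],\\
a_i&=\beta\Big[\theta_1+\tfrac12(d_i+b)\tanh(a_{-i}+b)-\tfrac12(d_i-b)\tanh(a_{-i}-b)\Big].
\end{align*}
When $\theta_1=-\beta\theta_2\tanh b$, there is a symmetric equilibrium with $a_1=a_2=0$. Linearizing there and eliminating $d_i$ gives
\[
\dot a_i=\zeta(b)\,\dot a_{-i}+\chi'\dot\theta,\qquad\zeta(b)=\frac{\beta b}{1+(1-\beta^2)\sinh^2b},
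\]
with the same vector $\chi$ for both firms. For $\rho=0.05$ we have $\zeta(0)=0$ and $\zeta(-1.5)<-1.004$, so $\zeta(b)=-1$ for some $b\in(-1.5,0)$. At that value the two linearized equations coincide, and their solutions $(\dot\theta,\dot a_1,\dot a_2)$ form a space of dimension three.

Along any such direction the Bellman residual is of second order. If $\sigma$ denotes the CCPs implied by $V$, then $V_i-V_i(\theta,\sigma)$ equals $[\rho I-Q(\sigma)]^{-1}$ times that residual, so $G$ is of second order too. Thus $\dim\cT\ge3>r=2$, and $\nabla G$ lacks full row rank.

The equilibrium is nevertheless identified. The CCPs determine $(a_1,a_2,b)$, hence $\theta_2$, $d_i$, and $\theta_1$. As $G$ is affine in $\theta$, it follows that $G_\theta$ has full column rank. With continuously observed data, or with snapshot data and $\Delta\le\pi$, Assumption~\ref{a:alias} holds and $\cI$ is nonsingular by Proposition~\ref{prop:alias}(b). Assumption~\ref{a:id} follows, so NEP is asymptotically normal, efficient, and globally convergent at this equilibrium.

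\end{document}
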